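\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\depth}{depth}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Sharp embeddings of slit carpets]{Sharp distortion bounds and an embeddability criterion for slit carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Euclidean distortion of the $n$th stage $\bM_n$ of Merenkov's slit carpet up to a constant factor. Eriksson-Bique and Joutsenlahti placed it between $\sqrt{n/\log n}$ and $\sqrt n$, and asked whether the logarithm is necessary. We show that it is, by embedding $\bM_n$ into $\R^3$ with distortion $O(\sqrt{n/\log n})$. No embedding into the plane achieves this rate. For $1<p<\infty$, we show that the optimal distortion in $\ell_p$ has order $(n/\log n)^{1/\max\{p,2\}}$.

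We then solve the embedding problem for the dyadic slit carpets $\bM^a$, whose slits have relative sizes given by a sequence $a$. If $a\in\ell_1$, then $\bM^a$ bi-Lipschitz embeds into the plane. If $a\notin\ell_1$, then it bi-Lipschitz embeds into no Banach space with the Radon--Nikod\'ym property.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In 2010, Merenkov introduced the slit carpet as an example of a Sierpi\'nski carpet with the quasisymmetric co-Hopfian property \cite{merenkov}. David and Eriksson-Bique later proved that it has no bi-Lipschitz embedding into a uniformly convex Banach space \cite{DE}, and so answered a question of Heinonen and Semmes \cite[Question~8]{HS}. Recently, Eriksson-Bique and Joutsenlahti made this result quantitative and extended it to carpets with shorter slits \cite{EJ}. Their work left two problems open. What is the exact growth rate of the Euclidean distortion of the finite stages? How short must the slits be for the carpet to embed? This paper solves both.

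Informally, the spaces are built as follows; precise definitions are in Section~\ref{sec:notation}. Given a sequence $a=(a_k)_{k\ge0}$ in $[0,1]$, cut every dyadic square of side $2^{-k}$ in $[0,1]^2$ along a centered vertical segment of length $a_k2^{-k-1}$. Completing what remains in its path metric gives the \emph{dyadic slit carpet} $\bM^a$. The choice $a_k=1$ for all $k$ gives the \emph{standard slit carpet} $\bM_\infty$, and making these cuts only for $k\le n$ gives its $n$th stage $\bM_n$. We write $c_Y(X)$ for the infimal distortion of an embedding of $X$ into $Y$.

The results fall into three parts, which we describe in turn.

\subsection{The Euclidean distortion of $\bM_n$}
Let $C_n=\inf_Nc_{\R^N}(\bM_n)$. The best previous bounds are $C_n\in\Omega(\sqrt{n/\log n})$ and $C_n\in O(\sqrt n)$, from \cite[Theorem~1.1]{EJ}. The upper bound comes from an Assouad-type construction whose number of coordinates grows with $n$. The logarithm in the lower bound comes from skipping scales, and it does not appear for the Laakso graphs, whose distortion has order $\sqrt n$ (see \cite{LP} for the lower bound). Our main theorem says that the logarithm is nevertheless a feature of the carpet, and that three dimensions suffice to see it.

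\begin{theorem}\label{thm:main}
For every $n\ge2$, the space $\bM_n$ embeds into $\R^3$ with distortion at most $C\sqrt{n/\log n}$, where $C$ is an absolute constant. Consequently
\[
C_n\in\Theta\left(\sqrt{\frac n{\log n}}\right).
\]
The dimension cannot be lowered, since $c_{\R^2}(\bM_n)\in\Omega(\sqrt n)$.
\end{theorem}

The embedding is constructed in Section~\ref{sec:upper}. We separate the two sides of each slit by a function supported on a thin triangle which has the slit as its base. If the other two sides have slopes $\pm m$, where $m\geq 2$ is a power of two, then any two of these triangles are nested or disjoint, although the slits themselves are not nested. Moreover, a chain of nested triangles has only about $n/\log m$ members. The cost of thin triangles is that each function has horizontal derivative of size $m$. We choose the vector coefficients so that these derivatives telescope along each chain, and the cost is then paid only once. The resulting distortion is $O(m+\sqrt{n/\log m})$, and we take $m$ to be a small power of $n$.

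\subsection{Embeddings of $\bM_n$ into $\ell_p$}
A different choice of coefficients gives the sharp rate in $\ell_p$ and $L^p$.

\begin{theorem}\label{thm:lp}
Let $1<p<\infty$ and $q=\max\{p,2\}$. Then $c_{\ell_p}(\bM_n)$ and $c_{L^p}(\bM_n)$ both belong to $\Theta\big((n/\log n)^{1/q}\big)$, with constants depending only on $p$.
\end{theorem}

Here too the new part is the upper bound. The lower bound is obtained by the argument of \cite[Section~4]{EJ}, with uniform convexity in place of the parallelogram law. We give it in Section~\ref{sec:lower}, together with the lower bound for the plane.

\subsection{Characterization of the embeddable carpets $\bM^a$}
Hakobyan and Li proved that, for positive sequences $a$, the carpet $\bM^a$ embeds quasisymmetrically into the plane exactly when $a\in\ell_2$ \cite{HL}. For bi-Lipschitz maps, it was shown in \cite[Section~6]{EJ} that if $a$ is non-increasing and $\bM^a$ embeds into Hilbert space, then $a\in\ell_{1+\epsilon}$ for every $\epsilon>0$. The authors suggested that $a\in\ell_1$ might suffice for an embedding into Hilbert space, and left open both this and the sharpness of their condition. We show that $\ell_1$ is the exact threshold, for a wide range of targets and without monotonicity.

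\begin{theorem}\label{thm:char}
For a sequence $a=(a_k)_{k\ge0}$ in $[0,1]$, the following are equivalent.
\begin{enumerate}
\item $\sum_ka_k<\infty$.
\item $\bM^a$ admits a bi-Lipschitz embedding into $\R^2$.
\item $\bM^a$ admits a bi-Lipschitz embedding into some Banach space with the Radon--Nikod\'ym property.
\end{enumerate}
When they hold, $c_{\R^2}(\bM^a)\le60\,(1+\sum_ka_k)$.
\end{theorem}

For example, the sequence $a_k=1/(k+1)$ lies in every $\ell_{1+\epsilon}$, but its carpet embeds into no $\ell_p$ with $1\le p<\infty$. Non-embeddability into spaces with the Radon--Nikod\'ym property (RNP) was proved in \cite[Theorem~1.4]{EJ} for carpets with slits of definite relative size at all scales and locations. That hypothesis fails when $a_k\to0$.

The planar embedding is built in Section~\ref{sec:plane}, and the converse is proved in Section~\ref{sec:rnp}. The argument of \cite{EJ} for $\bM^a$ studies an embedding along vertical lines. The main idea of our converse is to use steep lines of odd integer slope, which can pass through centers of slits at all fine levels. If $\sum_ka_k=\infty$, then the slits along such a line contain a nearly vertical chain that accounts for a fixed fraction of its height.

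\section{Notation and definitions}\label{sec:notation}

\noindent A map $f$ from a metric space $(X,d)$ to a real Banach space has \emph{distortion} at most $D$ if, after multiplying $f$ by a positive constant,
\begin{equation}\label{eq:bilip}
d(z,z')\le\|f(z)-f(z')\|\le D\,d(z,z')\qquad\text{for all }z,z'\in X.
\end{equation}
It is enough to define $f$ and verify \eqref{eq:bilip} on a dense set. We use $|\cdot|$ for the Euclidean norm, for the length of a segment and for Lebesgue measure on $\R$, and we write $u_+=\max\{u,0\}$. If $I$ is an interval, then $2I$ is the concentric interval of twice the length.

\subsection{Construction of the slit carpets}
Fix a sequence $a=(a_k)_{k\ge0}$ in $[0,1]$. If $a_k>0$, then every dyadic square of side $2^{-k}$ in $[0,1]^2$ contains one \emph{slit of level $k$}. This is the closed vertical segment $s$ of length $|s|=a_k2^{-k-1}$ whose midpoint $(x_s,y_s)$ is the center of the square. If $a_k=0$, there are no slits of level $k$. The space $\bM^a$ is the completion of the complement of all slits in $[0,1]^2$, with respect to its path metric $d$.

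The space $\bM_n$ corresponds to $a_k=1$ for $k\le n$ and $a_k=0$ for $k>n$. One may also start the cuts at level $1$, as in \cite[Section~2.1]{EJ}; our proofs apply unchanged to that convention.

For a slit $s$ of level $k$, both $x_s$ and $y_s$ are odd multiples of $2^{-k-1}$. Hence slits on a common vertical line have the same level, and
\begin{equation}\label{eq:sep}
|x_s-x_t|\ge|t|\qquad\text{if $x_s\ne x_t$ and the level of $t$ is at least that of $s$.}
\end{equation}
In particular, a vertical strip of width $h$ contains at most one vertical line that carries slits longer than $h$.

Set $\tau_s(y)=(|s|/2-|y-y_s|)_+$. Let $\tau(x,y)=\tau_s(y)$ if $(x,y)$ lies on the slit $s$, and let $\tau(x,y)=0$ if it lies on no slit. Let $Z$ be the set of points of $[0,1]^2$ whose first coordinate is not a dyadic rational. This set is dense in $\bM^a$. Indeed, a point off the slits can be moved a little vertically to a dyadic height, and then a little horizontally into $Z$, because each of the two lines involved meets only finitely many slits.

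\begin{lemma}\label{lem:metric}
Let $(x,y),(x',y)\in Z$ with $h=x'-x>0$, and let $T=\sup_{x<\xi<x'}\tau(\xi,y)$. Then
\[
2T\le d\big((x,y),(x',y)\big)\le2T+5h.
\]
\end{lemma}

\begin{proof}
For each $\xi\in(x,x')$, a path between the two points crosses the vertical line over $\xi$ off the slits. Its vertical variation is therefore at least $2\tau(\xi,y)$. This gives the lower bound.

For the upper bound, choose $i\ge0$ with $2^{-i-1}<h\le2^{-i}$. Horizontal lines with height in $2^{-i}\Z$ miss all slits of level at least $i$. The other slits have $x_s\in2^{-i}\Z$, so at most one vertical line over $(x,x')$ carries any of them. If there is no such line, let $y_*$ be a point of $2^{-i}\Z$ nearest to $y$. Otherwise, let $s$ be a slit on that line whose square $Q$ contains $(x_s,y)$, and assume by symmetry that $y\ge y_s$. Let $y_*$ be the least element of $2^{-i}\Z$ with $y_*\ge y$ and $y_*>y_s+|s|/2$. The height of the top of $Q$ satisfies these conditions, so $(x_s,y_*)\in Q\setminus s$.

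In both cases $|y_*-y|\le T+2^{-i}$, and $[x,x']\times\{y_*\}$ misses every slit. Adding two vertical segments gives a path of length at most $h+2T+2^{1-i}\le2T+5h$.
\end{proof}

Only finitely many slits exceed any given positive length. So, for $0<x<1$, Lemma~\ref{lem:metric} shows that the points $(\xi,y)\in Z$ converge in $\bM^a$ as $\xi\downarrow x$ and as $\xi\uparrow x$. We denote the limits by $(x^+,y)$ and $(x^-,y)$. Passing to the limit gives
\begin{equation}\label{eq:sides}
d\big((x^\pm,y),(x^\pm,y')\big)=|y-y'|,\qquad d\big((x^-,y),(x^+,y)\big)=2\tau(x,y),
\end{equation}
where the two signs in the first formula agree, and, for $x_1<x_2$,
\begin{equation}\label{eq:horizontal}
d\big((x_1^+,y),(x_2^-,y)\big)\le5(x_2-x_1)+2\sup_{x_1<\xi<x_2}\tau(\xi,y).
\end{equation}
We drop the sign when $\tau(x,y)=0$, for instance at the endpoints of a slit.

The next lemma reduces the lower Lipschitz bound to pairs of points over a single vertical line. Let $\pi_1:\bM^a\to[0,1]$ be the first coordinate, which is $1$-Lipschitz.

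\begin{lemma}\label{lem:reduction}
Let $Y$ be a Banach space, $L\ge1$ and $1\le p<\infty$. Suppose that $G:\bM^a\to Y$ is $L$-Lipschitz and that
\begin{equation}\label{eq:criterion}
\|G(x^+,y')-G(x^-,y)\|\ge\max\{|y-y'|,\tau(x,y')\}
\end{equation}
for all $x\in(0,1)$ and $y,y'\in[0,1]$. Then $F=(L\pi_1,G):\bM^a\to\R\oplus_pY$ has distortion at most $62L$.
\end{lemma}

\begin{proof}
The map $F$ is $2L$-Lipschitz. For the lower bound it suffices, by density, to consider $z=(x,y)$ and $z'=(x',y')$ in $Z$ with $h=x'-x>0$. By \eqref{eq:sep}, there is $\xi\in(x,x')$ such that every slit over $(x,x')$ that is longer than $h$ lies over $\xi$. Put $\zeta=(\xi^-,y)$ and $\zeta'=(\xi^+,y')$. Then \eqref{eq:horizontal} gives $d(z,\zeta)+d(z',\zeta')\le7h$. By \eqref{eq:sides} and \eqref{eq:criterion},
\[
d(\zeta,\zeta')\le|y-y'|+2\tau(\xi,y')\le3\|G(\zeta)-G(\zeta')\|\le3\|G(z)-G(z')\|+21Lh.
\]
Hence $d(z,z')\le3\|G(z)-G(z')\|+28Lh\le31\|F(z)-F(z')\|$.
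\end{proof}

\section{Upper bounds for the distortion in Theorems \ref{thm:main} and \ref{thm:lp}}\label{sec:upper}

\noindent In this section the slits are those of $\bM_n$, where $n\ge2$. Fix an integer $b\ge1$, to be chosen later, and set
\[
m=2^b,\qquad N=1+\Big\lfloor\frac n{b+2}\Big\rfloor.
\]

\subsection*{Nested triangles}
For a slit $s$ of level $k$, let $\rho_s(x,y)=|y-y_s|+m(x-x_s)$, and define the open triangles
\[
\Delta_s=\{x>x_s,\ \rho_s<2^{-k-2}\},\qquad\widehat\Delta_s=\{x>x_s,\ \rho_s<2^{-k-1}\}.
\]
The base of $\Delta_s$ is $s$. The larger triangle $\widehat\Delta_s$ lies in the interior of the dyadic square of $s$. The line $y=y_s$ divides $\Delta_s$ into two open \emph{halves}.

\begin{lemma}\label{lem:nesting}
Let $s$ and $t$ be slits of levels $k<j$. If $\widehat\Delta_t$ meets $\Delta_s$, then $j\ge k+b+2$, and $\widehat\Delta_t$ is contained in one half of $\Delta_s$.
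\end{lemma}

\begin{proof}
Since $x_s,y_s\in2^{-j}\Z$, the open square of $t$ misses the lines $x=x_s$ and $y=y_s$. Let $(x,y)\in\widehat\Delta_t\cap\Delta_s$. Then this open square lies to the right of $x_s$, so
\[
2^{-j-1}\le x_t-x_s<x-x_s<2^{-k-2-b}.
\]
This gives $j\ge k+b+2$.

The slanted sides of $\Delta_s$ lie on lines $y\pm mx=c$ with $c\in2^{-k-2}\Z\subset2^{-j}\Z$. Since $m$ is even, $y_t\pm mx_t$ is an odd multiple of $2^{-j-1}$. On $\widehat\Delta_t$, the function $y\pm mx$ differs from this number by at most $\rho_t<2^{-j-1}$, so it takes no value in $2^{-j}\Z$. Thus the connected set $\widehat\Delta_t$ meets $\Delta_s$ and misses the boundaries of both halves. It therefore lies in one of them.
\end{proof}

In the situation of the lemma we call $s$ an \emph{ancestor} of $t$. Triangles of the same level are disjoint, so the ancestors of $t$ have distinct levels. The one of largest level is the \emph{parent} $t^*$ of $t$. By the lemma, the other ancestors of $t$ are exactly the ancestors of $t^*$. Let $\depth(t)$ be one plus the number of ancestors of $t$. The gap between levels in Lemma~\ref{lem:nesting} gives $\depth(t)\le N$.

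\subsection*{A telescoping sum}
For $s$ of level $k$, let $\phi_s=2^{-k-2}-\rho_s$ on $\Delta_s$ and $\phi_s=0$ elsewhere. This function is piecewise affine and is continuous off $s$. At $(x_s,y)\in s$, its value and its limit from the left are $0$, and its limit from the right is $\tau_s(y)$. On the two halves of $\Delta_s$ its gradient is $(-m,\pm1)$.

Let $Y$ be a Banach space. Suppose that we are given a vector $v_0\in Y$ and a unit vector $e_t\in Y$ for each slit $t$. With the convention $e_{t^*}=0$ when $t$ has no parent, define
\begin{equation}\label{eq:G}
w_t=e_t-e_{t^*},\qquad G(x,y)=y\,v_0+\sum_t\phi_t(x,y)\,w_t\quad\text{for }(x,y)\in[0,1]^2.
\end{equation}
Note that $\|w_t\|\le2$. Let $G_{<j}$ be given by the same formula, with the sum restricted to levels below $j$. If $t$ has level $j$, then $G_{<j}$ is affine on $\widehat\Delta_t$ by Lemma~\ref{lem:nesting}. Denote its $y$-derivative there by $v_t$. Then
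\begin{equation}\label{eq:recursion}
v_t=v_0\quad\text{if $t$ has no parent},\qquad v_t=v_{t^*}\pm w_{t^*}\quad\text{otherwise},
\end{equation}
where the sign depends on the half of $\Delta_{t^*}$ that contains $\widehat\Delta_t$. Let $\mathcal V$ consist of $v_0$ and all the vectors $v_t\pm w_t$. By \eqref{eq:recursion}, every $v_t$ lies in $\mathcal V$.

\begin{lemma}\label{lem:G}
The map $G$ has the following properties.
\begin{enumerate}
\item Its restriction to the complement of the slits extends to an $L$-Lipschitz map on $\bM_n$, where $L=m+\max_{v\in\mathcal V}\|v\|$. The extension satisfies $G(x^-,y)=G(x,y)$ and $\|G(x^+,y)-G(x,y)\|\le2\tau(x,y)$.
\item If $(x,y)$ and $(x,y')$ lie on a slit $s$, then
\[
G(x^+,y')-G(x^-,y)=(y'-y)\,v_s+\tau_s(y')\,w_s.
\]
\item For all $x,y,y'\in[0,1]$ there is $v\in\mathcal V$ with
\[
\|G(x,y')-G(x,y)-(y'-y)\,v\|\le10\,|y'-y|.
\]
\end{enumerate}
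\end{lemma}

\begin{proof}
(1) Consider a point that is not on the boundary of any half triangle. If it lies in no $\Delta_t$, then $\partial_xG=0$ and $\partial_yG=v_0$ there. Otherwise, let $t$ be the slit of largest level such that $\Delta_t$ contains the point. The triangles containing the point are those of $t$ and of its ancestors, and the corresponding vectors $w$ add up to $e_t$. Hence
\[
\partial_xG=-m\,e_t,\qquad\partial_yG=v_t\pm w_t.
\]
Since $G$ is piecewise affine and continuous off the slits, it is locally $L$-Lipschitz there. It is therefore $L$-Lipschitz for the path metric. The one-sided limits of the $\phi_s$ show that $G(x^-,y)=G(x,y)$. They also show that $G(x^+,y)-G(x,y)$ equals $\tau_s(y)w_s$ on a slit $s$ and vanishes off the slits.

(2) Let $k$ be the level of $s$. Every $\phi_t$ of level at least $k$ vanishes on the line $x=x_s$, so $G=G_{<k}$ on $s$. The map $G_{<k}$ is continuous near $s$, and it is affine on $\widehat\Delta_s$, whose closure contains $s$. Thus $G(x,y')-G(x,y)=(y'-y)v_s$. Adding the jump at $(x,y')$ gives the formula.

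(3) Assume that $\delta=y'-y>0$, and let $\sigma=\{x\}\times[y,y']$. Call a level $j$ \emph{coarse} if $2^{-j-2}\ge\delta$, and \emph{fine} otherwise. At any point, the terms of level $j$ in \eqref{eq:G} have total norm at most $2\cdot2^{-j-2}$. So the fine terms have total norm at most $4\delta$, and they contribute at most $8\delta$ to the increment along $\sigma$.

If $\sigma$ meets no $\Delta_t$ of coarse level, take $v=v_0$. Otherwise choose such a $t$ with the largest possible coarse level $j$. Since $\delta\le2^{-j-2}$, we have $\sigma\subset\widehat\Delta_t$. The increment of $G_{<j}$ along $\sigma$ is therefore $\delta v_t$. The only other coarse term that does not vanish on $\sigma$ is $\phi_tw_t$, and its increment has norm at most $2\delta$. So we may take $v=v_t$.
\end{proof}

\subsection*{Choice of the vectors}
For the Euclidean embedding we take $e_t$ perpendicular to the current vertical derivative. This device is familiar from snowflake curves and from embeddings of Laakso graphs. It ensures that the \emph{square} of the vertical stretch changes by a bounded amount at each step.

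\begin{theorem}\label{thm:upperR3}
There is an absolute constant $C$ such that $c_{\R^3}(\bM_n)\le C\sqrt{n/\log n}$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Let $Y=\R^2$ and $v_0=(0,14\sqrt N)$. We choose the vectors $e_t$ in order of increasing level. By \eqref{eq:recursion}, $v_t$ depends only on earlier choices. Let $e_t$ be a unit vector with
\[
\langle e_t,v_t\rangle=0\qquad\text{and}\qquad\langle e_t,e_{t^*}\rangle\le0.
\]
The second condition can be arranged by a change of sign, and it gives $\langle w_t,e_t\rangle\ge1$.

If $t$ has no parent, then $\langle v_t,w_t\rangle=0$. If $t$ has parent $s$, then
\[
|\langle v_t,w_t\rangle|=|\langle v_t,e_s\rangle|=|\langle v_s\pm w_s,e_s\rangle|=|\langle w_s,e_s\rangle|\le2.
\]
In both cases $|v_t\pm w_t|^2$ differs from $|v_t|^2$ by at most $8$. Depths are at most $N$ and $|v_0|^2=196N$, so $188N\le|v|^2\le204N$ for all $v\in\mathcal V$. In particular
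\[
13\le|v|\le15\sqrt N\qquad\text{for all }v\in\mathcal V.
\]

We now verify \eqref{eq:criterion}. Write $\delta=|y-y'|$ and $\tau=\tau(x,y')$. If $\delta\ge\tau$, then parts (1) and (3) of Lemma~\ref{lem:G} give
\[
|G(x^+,y')-G(x^-,y)|\ge13\delta-10\delta-2\tau\ge\delta.
\]
If $\delta<\tau$, then $(x,y)$ and $(x,y')$ lie on the same slit $s$, and part (2) gives
\[
|G(x^+,y')-G(x^-,y)|\ge\big\langle(y'-y)v_s+\tau w_s,\,e_s\big\rangle\ge\tau.
\]
By Lemma~\ref{lem:reduction}, $c_{\R^3}(\bM_n)\le62(m+15\sqrt N)$. Finally, take $b=\lceil\frac14\log_2n\rceil$. Then $m\le2n^{1/4}$ and $N\le1+4n/\log_2n$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:upperlp}
For $1\le p<\infty$ there is a constant $C(p)$ such that $c_{\ell_p}(\bM_n)\le C(p)\,(n/\log n)^{1/\max\{p,2\}}$ for all $n\ge2$.
\end{theorem}

\begin{proof}
For $p\le2$ this follows from Theorem~\ref{thm:upperR3}, because all norms on $\R^3$ are equivalent. For $p>2$, let $Y=\ell_p$ with unit basis $u_0,u_1,\dots$, and take $v_0=u_0$ and $e_t=u_{\depth(t)}$. By \eqref{eq:recursion}, every $v\in\mathcal V$ has the form $u_0+\sum_{r=1}^N\beta_ru_r$ with $|\beta_r|\le2$. So $L\le m+1+2N^{1/p}$.

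The $u_0$-coordinate of $G$ is $y$, which gives \eqref{eq:criterion} when $|y-y'|\ge\tau(x,y')$. Otherwise both points lie on a slit $s$. The coordinate of index $\depth(s)$ is $0$ for $v_s$ and $1$ for $w_s$, so \eqref{eq:criterion} follows from Lemma~\ref{lem:G}(2). Now take $b=\lceil\frac1{2p}\log_2n\rceil$, so that $m\le2n^{1/(2p)}$ and $N\le1+2pn/\log_2n$, and apply Lemma~\ref{lem:reduction}.
\end{proof}

\section{Lower bounds for the distortion in Theorems \ref{thm:main} and \ref{thm:lp}}\label{sec:lower}

\noindent Let $1<p<\infty$, $q=\max\{p,2\}$ and $\kappa=\min\{p-1,1\}$. For all $v,u\in L^p$ one has
\begin{equation}\label{eq:uc}
\|v\|^q+\kappa\|u\|^q\le\tfrac12\big(\|v+u\|^q+\|v-u\|^q\big).
\end{equation}
This is Clarkson's inequality \cite{clarkson} for $p\ge2$, and the $2$-uniform convexity inequality for $p\le2$; see \cite{BCL}. The case $p=2$ of the next theorem is \cite[Theorem~4.1]{EJ}, and we follow the proof given there.

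\begin{theorem}\label{thm:lowerlp}
There is $c(p)>0$ such that $c_{L^p}(\bM_n)\ge c(p)\,(n/\log n)^{1/q}$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Let $f:\bM_n\to L^p$ satisfy \eqref{eq:bilip}. We may assume that $D\le n$. The \emph{stretch} of a vertical segment with endpoints $z,z'$ is $\|f(z)-f(z')\|/d(z,z')\in[1,D]$. For $1\le k\le n$, let $\lambda_k$ be the largest stretch of the vertical midline of a dyadic square of side $2^{-k}$. Put $\theta=\kappa2^{-q-1}$ and $j=\lceil\log_2(2qD^q/\theta)\rceil$. We claim that
\begin{equation}\label{eq:gain}
\lambda_{k+j}^q\ge\lambda_k^q+\theta\qquad\text{whenever }1\le k\le n-j.
\end{equation}

Take a midline with stretch $\lambda_k$. Let $z,z'$ be its endpoints and $s$ its slit, and put $\zeta_\pm=(x_s^\pm,y_s)$. Set $v=2^k(f(z')-f(z))$ and define $u_\pm$ by
\[
2^{k+1}\big(f(\zeta_\pm)-f(z)\big)=v+u_\pm,\qquad\text{so that}\qquad2^{k+1}\big(f(z')-f(\zeta_\pm)\big)=v-u_\pm.
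\]
Since $d(\zeta_+,\zeta_-)=2^{-k-1}$, we have $\|u_+-u_-\|\ge1$. Thus one of $u_\pm$ has norm at least $1/2$. By \eqref{eq:uc}, one of the four segments joining $z$ or $z'$ to $\zeta_\pm$ has a stretch $\mu$ with $\mu^q\ge\lambda_k^q+2\theta$.

Translate this segment horizontally by $2^{-k-j-1}$, towards its own side of $s$. Its endpoints have heights in $2^{-k-1}\Z$, which all slits of level greater than $k$ avoid. So each endpoint moves a distance $2^{-k-j-1}$ in $\bM_n$. The translated segment is a union of midlines of squares of side $2^{-k-j}$. The triangle inequality now gives $\lambda_{k+j}\ge\mu-2^{1-j}D$. As $\mu\le D$, it follows that $\lambda_{k+j}^q\ge\mu^q-q2^{1-j}D^q\ge\mu^q-\theta$. This proves \eqref{eq:gain}.

Iterating from $k=1$ gives $D^q\ge1+\theta\lfloor(n-1)/j\rfloor\ge\theta n/j$. Since $D\le n$, we have $j\in O(\log n)$, and the theorem follows.
\end{proof}

In the plane there is a stronger obstruction, because each slit must be opened into a hole of definite area. The area estimate for a single hole is the usual proof of Besicovitch's inequality.

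\begin{theorem}\label{thm:lowerplane}
There is $c>0$ such that $c_{\R^2}(\bM_n)\ge c\sqrt n$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Let $f:\bM_n\to\R^2$ satisfy \eqref{eq:bilip}. For a slit $s$, let $\Gamma_s=\{(x^\pm,y):(x,y)\in s\}$. A path between the two sides of $s$ must pass above or below $s$, so $\Gamma_s$ is isometric to a circle of length $2|s|$ with its arc length metric. The Jordan curves $f(\Gamma_s)$ are pairwise disjoint. Let $U_s$ be the bounded domain enclosed by $f(\Gamma_s)$.

Divide $\Gamma_s$ into four consecutive arcs of length $r=|s|/2$, and call their images $A_1,\dots,A_4$. The map $\Psi=(\operatorname{dist}(\cdot,A_1),\operatorname{dist}(\cdot,A_2))$ has Jacobian at most $1$ in absolute value. Its first coordinate is $0$ on $A_1$ and at least $r$ on $A_3$. Its second coordinate is $0$ on $A_2$ and at least $r$ on $A_4$. Since $\overline{U_s}$ is a topological square with these four sides, the Poincar\'e--Miranda theorem gives $\Psi(U_s)\supset(0,r)^2$. Hence $U_s$ has area at least $|s|^2/4$.

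The set $\bM_n\setminus\Gamma_s$ is connected, since the complement of the slits is a connected dense subset of it. Its image therefore lies either in $U_s$ or outside $\overline{U_s}$. The first case occurs for at most one $s$, since two Jordan curves cannot each lie inside the other. The remaining domains $U_s$ are pairwise disjoint. They lie in a disc of radius $3D$, because $\bM_n$ has diameter at most $3$. On each of the levels $1,\dots,n$, the numbers $|s|^2/4$ add up to $1/16$. Thus $9\pi D^2\ge(n-1)/16$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems \ref{thm:upperR3}, \ref{thm:lowerlp} and \ref{thm:lowerplane}. Since $\ell_p$ embeds isometrically into $L^p$, Theorem~\ref{thm:lp} follows from Theorems \ref{thm:upperlp} and \ref{thm:lowerlp}.

\section{Embedding the carpets $\bM^a$ into the plane}\label{sec:plane}

\noindent We turn to the implication (1)$\Rightarrow$(2) in Theorem~\ref{thm:char}. We open the slits one level at a time, as Merenkov did to construct a Lipschitz topological embedding of $\bM_\infty$ \cite{merenkov}. For a bi-Lipschitz map, each slit must be opened by a fixed proportion of its length. To make room for this, we first contract a small disc around each new slit. At level $n$, this increases the Lipschitz constant by only $O(a_n)$.

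Let $\Omega_n$ be the complement in $[0,1]^2$ of the slits of level at most $n$, and let $\Omega_{-1}=[0,1]^2$. Suppose that a function is Lipschitz for the path metric of $\Omega_n$. At each point of a slit it has a limit from the right half-plane and a limit from the left half-plane, since small open half-discs there are convex subsets of $\Omega_n$. Its \emph{jump} is the right limit minus the left limit.

\begin{lemma}\label{lem:jumps}
Let $L_n=\sqrt2\,(1+a_0+\dots+a_n)$. There are functions $g_n:\Omega_n\to\R$, $n\ge-1$, such that
\begin{enumerate}
\item $g_n$ is $L_n$-Lipschitz for the path metric of $\Omega_n$;
\item $g_n$ has jump $\tau_s(y)$ at each point $(x_s,y)$ of each slit $s$ of level at most $n$;
\item $|g_n-g_{n-1}|\le2^{-n}L_n$ on $\Omega_n$, for $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $g_{-1}=0$ and $L_{-1}=\sqrt2$. Suppose that $g_{n-1}$ is given. If $a_n=0$, let $g_n=g_{n-1}$. Otherwise put
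\[
R=2^{-n-1},\qquad r=a_nR/2,\qquad\lambda=1-\sqrt2/L_{n-1}\in[0,1).
\]
The open discs of radius $R$ about the centers of the slits of level $n$ are disjoint and contained in $\Omega_{n-1}$. Define $P:[0,1]^2\to[0,1]^2$ to be the identity outside these discs. In each disc, let $P$ be the radial map that acts on the distance $\varrho$ to the center by $\varrho\mapsto\lambda\varrho$ on $[0,r]$, and maps $[r,R]$ affinely onto $[\lambda r,R]$, fixing $R$. Then $P$ is Lipschitz and $P(\Omega_{n-1})\subset\Omega_{n-1}$. Its derivative has norm $\lambda$ in the inner discs of radius $r$. Elsewhere the norm is at most
\[
\frac{R-\lambda r}{R-r}\le1+(1-\lambda)a_n.
\]

For a slit $s$ of level $n$, let $\psi_s(x,y)=(\tau_s(y)-(x-x_s))_+$ for $x>x_s$, and let $\psi_s=0$ for $x\le x_s$. This function vanishes outside the inner disc of $s$, is locally $\sqrt2$-Lipschitz off $s$, and has jump $\tau_s$ along $s$. Define
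\[
g_n=g_{n-1}\circ P+\sum_{s\text{ of level }n}\psi_s.
\]
This function is locally Lipschitz on $\Omega_n$. Almost everywhere in the inner discs, its gradient has norm at most $\lambda L_{n-1}+\sqrt2=L_{n-1}$. Almost everywhere outside them, the norm is at most $(1+(1-\lambda)a_n)L_{n-1}=L_n$. This proves (1).

Near a slit of level $n$, the function $g_{n-1}\circ P$ is continuous, so the jump is that of $\psi_s$. A slit of lower level is fixed pointwise by $P$, and $P$ preserves the two sides of the vertical line through it. The new functions $\psi_s$ vanish near such a slit, so its jump is unchanged. This proves (2). Finally, $P$ moves each point by at most $R$ within its disc, and $0\le\psi_s\le R$, which gives (3).
\end{proof}

\begin{theorem}\label{thm:plane}
If $S=\sum_ka_k<\infty$, then $c_{\R^2}(\bM^a)\le60(1+S)$.
\end{theorem}

\begin{proof}
Let $L=\sqrt2(1+S)$. By Lemma~\ref{lem:jumps}, the functions $g_n$ converge on $Z$ to a function $g$ that is $L$-Lipschitz for $d$. Define $F:Z\to\R^2$ by
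\[
F(x,y)=\Big(x+\frac{g(x,y)}{2L},\ y\Big).
\]
This map is $\frac32$-Lipschitz.

Let $z=(x,y)$ and $\zeta=(x',y)$ be points of $Z$ with $h=x'-x>0$, and let $T$ be as in Lemma~\ref{lem:metric}. Along the horizontal segment from $z$ to $\zeta$, the function $g_n$ has finitely many jumps, all nonnegative, and it is $L$-Lipschitz between them. Letting $n\to\infty$ gives $g(\zeta)-g(z)\ge T-Lh$. Hence, by Lemma~\ref{lem:metric},
\[
|F(\zeta)-F(z)|\ge\frac h2+\frac T{2L}\ge\frac{d(z,\zeta)}{10L}.
\]

Now let $z=(x,y)$ and $z'=(x',y')$ be any points of $Z$, and put $\zeta=(x',y)$. Since $d(\zeta,z')=|y-y'|\le|F(z)-F(z')|$, we get
\[
d(z,z')\le|y-y'|+10L\big(|F(z)-F(z')|+\tfrac32|y-y'|\big)\le26L\,|F(z)-F(z')|.
\]
The distortion of $F$ is therefore at most $39L\le60(1+S)$.
\end{proof}

In particular $c_{\R^2}(\bM_n)\in O(n)$. We do not know the exact growth rate of this planar distortion.

\section{Nonembeddability of $\bM^a$ for non-summable sequences}\label{sec:rnp}

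\noindent It remains to prove the implication (3)$\Rightarrow$(1) in Theorem~\ref{thm:char}. A Banach space $Y$ has the RNP if Lipschitz maps $[0,1]\to Y$ are differentiable almost everywhere. We use this property through the classical characterization by dentability; see \cite[Chapter~5]{BL}.

\begin{theorem}\label{thm:slice}
Let $Y$ be a nonzero Banach space with the RNP, let $E\subset Y$ be nonempty and bounded, and let $\epsilon>0$. Then there are $\Lambda\in Y^*$ of norm one and $\alpha>0$ such that the slice $\{v\in E:\Lambda v>\sup_E\Lambda-\alpha\}$ has diameter at most $\epsilon$.
\end{theorem}

The geometric ingredient is the next lemma. It says that a vertical segment can be replaced by a chain which runs along slits for a third of its height, and whose horizontal steps have arbitrarily small total length. We write $I_s$ for the projection of a slit $s$ to the $y$-axis.

\begin{lemma}\label{lem:chain}
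Suppose that $\sum_ka_k=\infty$. Let $i\ge2$, let $J=(c,c+2^{-i})\subset[0,1]$ be a dyadic interval, and let $0\le y_0<y_1\le1-2^{-i}$ with $H=y_1-y_0>6\cdot2^{-i}$. Then there are slits $s_1,\dots,s_R$, lying over points $x_1<\dots<x_R$ of $J$, with the following properties.
\begin{enumerate}
\item The intervals $I_{s_1},\dots,I_{s_R}$ are disjoint, lie in $[y_0,y_1]$ in increasing order, and have total length at least $H/3$.
\item For each $r<R$ there is a height $\eta_r\in[\max I_{s_r},\min I_{s_{r+1}}]$ such that
\[
d\big((x_r^+,\eta_r),(x_{r+1}^-,\eta_r)\big)\le6(x_{r+1}-x_r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=2^i-1\ge3$, and consider the line $y=\nu(x-c)$ over $J$. Every slit over $J$ has some level $k\ge i$, and lies over $c+l2^{-k-1}$ for an odd integer $l$. The height of the line there is $\nu l2^{-k-1}\in(0,1)$, which is again an odd multiple of $2^{-k-1}$. So the line passes through the center of exactly one slit on each vertical line over $J$ that carries slits. Let $\cS$ be the family of these slits.

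For $k\ge i$, divide $W=[0,1-2^{-i}]$ into $2^{k-i}$ intervals of length $\nu2^{-k}$, called \emph{cells of level $k$}. If $a_k>0$, then each cell of level $k$ is concentric with $I_t$ for one $t\in\cS$ of level $k$. This interval occupies the fraction $a_k/(2\nu)\le1/6$ of the cell. The intervals of lower level are centered at endpoints of cells of level $k$. Call $t\in\cS$ \emph{free} if $I_t$ misses $I_s$ for every $s\in\cS$ of lower level. The intervals of free slits are pairwise disjoint.

\emph{Step 1: the set $K=W\setminus\bigcup_{s\in\cS}I_s$ has measure zero.} Suppose that $|K|>0$. By the Lebesgue density theorem, for all large $k$ the cells $B$ of level $k$ with $|K\cap B|>\frac34|B|$ have total length at least $|K|/2$. If $a_k>0$, then the slit $t$ of such a cell is free. Indeed, an interval of lower level that met $I_t$ would contain an endpoint of $B$, and so would cover at least $5/12$ of $B$. Thus, for all large $k$, the free slits of level $k$ have total length at least $a_k|K|/(4\nu)$. Their intervals are disjoint subsets of $W$, and this contradicts $\sum_ka_k=\infty$.

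\emph{Step 2: choice of the slits.} If $t\in\cS$ is not free, then $I_t$ meets $I_s$ for some $s\in\cS$ of lower level. By \eqref{eq:sep},
\[
\nu|t|\le\nu|x_s-x_t|=|y_s-y_t|\le\tfrac12(|s|+|t|).
\]
Hence $|t|\le|s|/5$, and so $2I_t\subset2I_s$. By induction on the level, every $I_t$ with $t\in\cS$ is contained in $2I_s$ for some free $s$. By Step 1, these doubled intervals cover almost all of $W$.

Each doubled interval has length at most $2^{-i}$, so those that meet $[y_0+2^{-i},y_1-2^{-i}]$ are contained in $[y_0,y_1]$. The free slits with $I_s\subset[y_0,y_1]$ therefore have total length at least $(H-2^{1-i})/2>H/3$. Choose finitely many of them with total length at least $H/3$, and order them from left to right. Their centers lie on a line of positive slope, so (1) holds.

\emph{Step 3: the horizontal steps.} Let $h=x_{r+1}-x_r$. By \eqref{eq:horizontal}, it suffices to find $\eta_r$ in the gap $[\max I_{s_r},\min I_{s_{r+1}}]$ such that $\tau(\xi,\eta_r)\le h/2$ for all $\xi\in(x_r,x_{r+1})$. If no slit over $(x_r,x_{r+1})$ is longer than $h$, then any height in the gap works.

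Otherwise, all such slits lie on a single vertical line. Let $t$ be the member of $\cS$ on that line, so that $|t|>h$. By \eqref{eq:sep}, $t$ has lower level than both $s_r$ and $s_{r+1}$. These two slits are free, so $I_t$ misses both of their intervals. Since $y_{s_r}<y_t<y_{s_{r+1}}$, the interval $I_t$ lies in the gap. We take $\eta_r=\min I_t$, for which $\tau(x_t,\eta_r)=0$.
\end{proof}

The two sides of a slit are geodesics with common endpoints and distant midpoints. Such pairs are a well-known obstruction to embeddings into spaces with the RNP; see for instance \cite{ostrovskii}. Below, they force each slit to fall short of the extremal vertical growth rate by a fixed amount. Lemma~\ref{lem:chain} then transfers this loss to a segment that was chosen to be almost extremal.

\begin{theorem}\label{thm:rnp}
If $\sum_ka_k=\infty$, then $\bM^a$ admits no bi-Lipschitz embedding into a Banach space with the RNP.
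\end{theorem}

\begin{proof}
Suppose that $Y$ has the RNP and that $f:\bM^a\to Y$ satisfies \eqref{eq:bilip}. Let $E$ be the closure of the bounded set of vertical difference quotients
\[
\frac{f(x,y')-f(x,y)}{y'-y},\qquad(x,y),(x,y')\in Z,\quad y<y'.
\]
Then $E$ also contains the quotients formed from $(x^+,y),(x^+,y')$ and from $(x^-,y),(x^-,y')$. Apply Theorem~\ref{thm:slice} with $\epsilon=1$ to get $\Lambda$ and $\alpha$. Put $M=\sup_E\Lambda$ and $g=\Lambda\circ f$. The function $g$ is $D$-Lipschitz, and
\begin{equation}\label{eq:rate}
g(x^\pm,y')-g(x^\pm,y)\le M(y'-y)\qquad\text{for }y<y'.
\end{equation}

Let $s$ be a slit with bottom endpoint $z$ and top endpoint $z'$, and let $\zeta_\pm=(x_s^\pm,y_s)$. The two vectors $2(f(\zeta_\pm)-f(z))/|s|$ lie in $E$. They are at distance at least $2$, because $d(\zeta_+,\zeta_-)=|s|$. So one of them lies outside the slice, and for that sign $g(\zeta_\pm)-g(z)\le(M-\alpha)|s|/2$. Applying \eqref{eq:rate} to the upper half of the same side gives
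\begin{equation}\label{eq:loss}
g(z')-g(z)\le\Big(M-\frac\alpha2\Big)|s|.
\end{equation}

By the definition of $M$ and by continuity, there are a non-dyadic $x_0$ and heights $0\le y_0<y_1<1$ such that, with $H=y_1-y_0$,
\begin{equation}\label{eq:extremal}
g(x_0,y_1)-g(x_0,y_0)>\Big(M-\frac\alpha8\Big)H.
\end{equation}
For large $i$, apply Lemma~\ref{lem:chain} to the dyadic interval $J$ of length $2^{-i}$ that contains $x_0$. Put $\eta_0=y_0$ and $\eta_R=y_1$. For $1\le r\le R$, the vertical segment from $(x_r^-,\eta_{r-1})$ to $(x_r^+,\eta_r)$ passes along $s_r$. Using \eqref{eq:loss} on $s_r$, and \eqref{eq:rate} below and above it, we get
\[
g(x_r^+,\eta_r)-g(x_r^-,\eta_{r-1})\le M(\eta_r-\eta_{r-1})-\frac\alpha2|s_r|.
\]

By Lemma~\ref{lem:chain}(2), the distances between the end of each of these segments and the start of the next add up to at most $6\cdot2^{-i}$. All slits over $J$ have length at most $2^{-i-1}$. So Lemma~\ref{lem:metric} also bounds the distance from $(x_0,y_0)$ to $(x_1^-,y_0)$, and the distance from $(x_R^+,y_1)$ to $(x_0,y_1)$, by $6\cdot2^{-i}$ each. Summing along the chain gives
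\[
g(x_0,y_1)-g(x_0,y_0)\le MH-\frac\alpha6H+18D\,2^{-i}.
\]
For large $i$ this contradicts \eqref{eq:extremal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Theorem~\ref{thm:plane} gives (1)$\Rightarrow$(2) and the distortion bound. The implication (2)$\Rightarrow$(3) holds because $\R^2$ has the RNP, and Theorem~\ref{thm:rnp} gives (3)$\Rightarrow$(1).
\end{proof}

\end{document}
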